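\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\OP}{O_{\bP}}
\newcommand{\oP}{o_{\bP}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\mathrm{Re}}

\title[Spectral radius of heavy-tailed matrices]{Fluctuations of the spectral radius of heavy-tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be the spectral radius of an $n\times n$ matrix with i.i.d.\ complex entries whose moduli have a power tail of index $\alpha$. For $0<\alpha<1$, we prove that $\rho^\alpha/n-\log n$ converges to a Landau distribution with an explicit shift, whatever the arguments of the entries. For $1\le\alpha<2$ and symmetrically distributed entries, we prove that the same quantity tends to $+\infty$. Both results come from an exact identity: the Perron eigenvector of a matrix with i.i.d.\ positive stable entries, suitably normalized, has i.i.d.\ stable coordinates.
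\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_{ij})_{1\le i,j\le n}$ be a matrix with i.i.d.\ complex entries, and let $\rho(X)$ be the largest modulus of its eigenvalues. For centered entries of unit variance, the behavior of $\rho(X)$ is known in detail. The ratio $\rho(X)/\sqrt n$ tends to $1$ in probability \cite{Geman,BY,BCCT,BCGZ}. The fluctuations follow the Gumbel law for the Ginibre ensemble \cite{Rider}, and also for a large class of complex entries with all moments finite \cite{CEX}.

We are interested in entries of infinite variance. We assume that, for some $0<\alpha<2$,
\begin{equation}\label{eq:tail}
\bP(|X_{11}|>t)=t^{-\alpha}+O(t^{-2\alpha})\qquad\text{as }t\to\infty .
\end{equation}
Up to a change of scale, this covers the Pareto and Fr\'echet laws and the symmetric and one-sided stable laws. In the Hermitian version of the model, the extreme eigenvalues are created by the largest entries and their limit law is classical \cite{Sosh,ABP}. Without the Hermitian symmetry, one large off-diagonal entry does not create a large eigenvalue, and this mechanism disappears.

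Bordenave, Caputo and Chafa\"i \cite{BCC} showed, under regularity assumptions, that the empirical spectral measure of $n^{-1/\alpha}X$ converges to a law with unbounded support. From the tail of this law, it is suggested in \cite{BCCT} that $\rho(X)$ has order $n^{1/\alpha}(\log n)^{1/\alpha+o(1)}$. The limiting behavior at the edge of the spectrum and its universality are listed as an open problem in \cite[Section 1.1]{BCGZ}. Recent results \cite{FHH,HL} concern self-normalized matrices, whose spectral radius stays bounded. We know of no limit law for the fluctuations of $\rho(X)$ when $\alpha<2$. This paper studies them through the quantity
$$
\Delta_n=\frac{\rho(X)^\alpha}{n}-\log n .
$$

We use a property of stable laws that also appears in the work of Bordenave and Guionnet \cite{BG} on the eigenvectors of Hermitian heavy-tailed matrices, see also \cite{BAG}. The product of a stable row with an \emph{independent} vector $v$ is again stable, and it depends on $v$ only through $\|v\|_\alpha$. In \cite{BG}, this fact closes the resolvent recursion on fractional moments. We apply it to the eigenvalue equation itself. The vector $v$ then depends on the matrix. For the Perron eigenvector, however, this dependence only produces a determinant, whose mean is exactly $1$.

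Stability has long been used to solve products of independent random matrices \cite{CN,BD,CMR}, where no such dependence arises. Our change of variables is in the spirit of \cite{EKS}. Cycles of length about $\log n$ will be central, as they are near the transition in the minimum mean-weight cycle problem \cite{MW}.

\subsection{Main results}

Let $\Lambda$ have the Landau distribution. This is the totally skewed $1$-stable law with $\bE e^{-s\Lambda}=s^s$ for $s>0$. For $0<\beta<1$, set
\begin{equation}\label{eq:c}
c_\beta=1-2\gamma_{\rm E}-\log\Gamma(1-\beta)-\beta\,\frac{\Gamma'(1-\beta)}{\Gamma(1-\beta)},
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant.

\begin{theorem}[Limit law of the spectral radius]\label{th:main}
Assume \eqref{eq:tail} with $0<\alpha<1$. Then $\Delta_n$ converges in distribution to $\Lambda+c_\alpha$. The same holds with $\rho(X)$ replaced by the largest real part of an eigenvalue of $X$.
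\end{theorem}

No centering, symmetry or density is required. In particular, a matrix with random signs has the same limit as the matrix $|X|=(|X_{ij}|)$ of its moduli. The next statement explains why. Recall that $\rho(X)\le\rho(|X|)$ always holds.

\begin{theorem}[The arguments of the entries do not matter]\label{th:phase}
Assume \eqref{eq:tail} with $0<\alpha<1$, and let $\e>0$ and $0<b<1$. With probability tending to $1$, every matrix $X'$ with $|X'|=|X|$ has the following property. Each interval of angles of length $(\log n)^{-b}$ contains the argument of an eigenvalue $\lambda$ of $X'$ such that
$$
|\lambda|\ge\Big(1-\frac{\e}{\log n}\Big)\rho(|X|).
$$
\end{theorem}

The spectral radius of $|X|$ is essentially produced by a bounded number of paths. Multiplying $X$ by $e^{i\theta}$ rotates the weight of a path of length $\ell$ by the angle $\theta\ell$. We will show that the lengths satisfy no small integer relation, so that a suitable $\theta$ aligns all the weights. This is Bohr's use of Kronecker's theorem for Dirichlet series \cite{Bohr}.

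The shift $c_\alpha$ tends to infinity as $\alpha\uparrow1$, and there is indeed a transition at $\alpha=1$.

\begin{theorem}[Divergence for $\alpha\ge1$]\label{th:div}
Assume \eqref{eq:tail} with $1\le\alpha<2$, and assume that $X_{11}$ and $-X_{11}$ have the same law. Then $\Delta_n\to+\infty$ in probability.
\end{theorem}

For symmetrically distributed entries, $\Delta_n$ is therefore tight if and only if $\alpha<1$. When $\alpha\ge1$, we identify neither the correct centering nor a limit law.

All three theorems rest on a formula valid in every dimension. We write $\|y\|_\beta=(\sum_i|y_i|^\beta)^{1/\beta}$.

\begin{theorem}[Exact law of the Perron eigenvector]\label{th:exact}
Let $0<\beta<1$ and $n\ge1$. Let $S$ be an $n\times n$ matrix with i.i.d.\ entries such that $\bE e^{-sS_{11}}=\exp(-\Gamma(1-\beta)s^\beta)$. Let $y$ be its positive right eigenvector, normalized by $\|y\|_\beta=\rho(S)$. Then $y_1,\dots,y_n$ are i.i.d.\ with the law of $S_{11}$. In particular,
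$$
\rho(S)^\beta\stackrel d=S_{11}^\beta+\dots+S_{1n}^\beta .
$$
\end{theorem}

Section \ref{sec:exact} proves Theorem \ref{th:exact}, together with a description of the whole matrix given its eigenvector. Section \ref{sec:cycles} uses it to describe the heavy cycles of a non-negative matrix. Theorems \ref{th:main} and \ref{th:phase} are proved in Section \ref{sec:main}, and Theorem \ref{th:div} in Section \ref{sec:div}. Two computations on stable laws are left to the appendix.

We write $L=\log n$ throughout, and $\OP$, $\oP$ have their usual meaning. A family of non-negative variables $\xi_{n,N}$ is \emph{negligible} if $\lim_{N}\limsup_n\bP(\xi_{n,N}>\e)=0$ for every $\e>0$. Matrices are viewed as weights on the complete directed graph, loops included. Paths and cycles are directed and have no repeated vertex, and cycles are taken up to rotation. If $\gamma$ is a path, a cycle or a subgraph, then $|\gamma|$ is its number of edges and $B(\gamma)$ is the product of the entries of $B$ on these edges. The matrix $B_H$ is obtained from $B$ by setting to zero the entries outside the subgraph $H$.

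\section{Exact law of the Perron eigenvector}\label{sec:exact}

Let $S$ and $y$ be as in Theorem \ref{th:exact}. In this section and the next, $\rho=\rho(S)$. We define a probability vector $p$ and a stochastic matrix $P$ by
\begin{equation}\label{eq:defP}
p_j=\frac{y_j^\beta}{\|y\|_\beta^\beta},\qquad P_{ij}=\frac{S_{ij}\,y_j}{\rho\,y_i}.
\end{equation}
Note that $P(\gamma)=S(\gamma)\rho^{-|\gamma|}$ for every cycle $\gamma$. Our aim is the joint law of $(y,P)$.

Consider the subordinator with L\'evy measure $\beta x^{-\beta-1}dx$. Its value at time $t$ has the law of $t^{1/\beta}S_{11}$, whose density we call $f_t$. Its bridge from $0$ to $x$ on $[0,1]$ is defined by the usual finite-dimensional densities. The bridge is a pure jump process, and its jump times are i.i.d.\ uniform and independent of the jump sizes (see \cite[Chapter 4]{Pitman}; we only need this for almost every $x$). Let $(J_m)$ be the jump sizes divided by $x$, and let
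$$
h(x)=\bE\sum_mJ_m\log(1/J_m),\qquad h_i=h(y_i).
$$

Given $y$, we define a law $\bQ_y$ on stochastic matrices. The rows are independent. Row $i$ lists the increments of a bridge ending at $y_i$ over consecutive intervals of lengths $p_1,\dots,p_n$, divided by $y_i$. In other words, each mass $J_m$ is placed independently in a column of law $p$. For $d\ge2$ and distinct $j_1,\dots,j_d$, it follows that
\begin{equation}\label{eq:Q}
\bQ_y[P_{ij}]=p_j,\quad \bQ_y\Big[P_{ij}\log\frac1{P_{ij}}\Big]\le h_ip_j,\quad \bQ_y\Big[\prod_{l=1}^dP_{ij_l}\Big]\le(1\wedge h_i)\prod_{l=1}^dp_{j_l}.
\end{equation}
The second bound uses the subadditivity of $x\log(1/x)$. For the third, distinct columns receive distinct masses, and $\sum_{m\ne m'}J_mJ_{m'}=\sum_mJ_m(1-J_m)\le\sum_mJ_m\log(1/J_m)$.

\begin{proposition}[Law of the Perron chain]\label{prop:law}
Let $D(P)=\det(I-P+\one p^T)$. Then $\bQ_y[D]=1$, and the law of $(y,P)$ is
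$$
D(P)\,\bQ_y(dP)\prod_{i=1}^nf_1(y_i)\,dy_i .
$$
\end{proposition}

Integrating over $P$ gives Theorem \ref{th:exact}.

\begin{proof}
For a matrix $T$ with positive entries, set $y=T\one$, define $p$ by \eqref{eq:defP}, and let
$$
S_{ij}=T_{ij}\,p_j^{-1/\beta}.
$$
Then $Sy=\|y\|_\beta\,y$. By the Perron--Frobenius theorem, $T\mapsto S$ is a smooth bijection of $(0,\infty)^{n\times n}$, with inverse $T_{ij}=S_{ij}y_j/\rho$. Thus $P_{ij}=T_{ij}/y_i$. In logarithmic coordinates,
$$
d\log S_{ij}=d\log T_{ij}-d\log y_j+\sum_lp_l\,d\log y_l,\qquad d\log y_i=\sum_jP_{ij}\,d\log T_{ij}.
$$
The differential is therefore $I-UV$, where $(Vb)_i=\sum_jP_{ij}b_{ij}$ and $(Ua)_{ij}=a_j-\sum_lp_la_l$. Since $VU=P-\one p^T$, its determinant is $D(P)$. This is the product of $1-\mu$ over the eigenvalues $\mu\ne1$ of $P$, so it is positive. Hence $T$ has density
$$
D(P)\prod_{i,j}p_j^{-1/\beta}f_1(p_j^{-1/\beta}T_{ij})=D(P)\prod_if_1(y_i)\prod_i\frac{\prod_jf_{p_j}(T_{ij})}{f_1(y_i)} .
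$$
For fixed $y$, the last product is the density of the increments of the $n$ bridges. This gives the stated law.

Finally, $D$ is multilinear in the rows of $I-P+\one p^T$. Under $\bQ_y$ these rows are independent, and by \eqref{eq:Q} their means are the rows of $I$. So $\bQ_y[D]=1$.
\end{proof}

Functions of a few rows barely feel the factor $D$. For a set $U$ of vertices, let $P_U$ be the principal submatrix indexed by $U$, and let $p(U)=\sum_{i\in U}p_i$.

\begin{lemma}[Marginals of the rows]\label{le:marg}
If $\phi\ge0$ depends only on $y$ and on the rows of $P$ indexed by $U$, then
$$
\bE[\phi\,|\,y]\le\bQ_y\big[\phi\,\big(\det(I-P_U)+|U|\,p(U)\big)\big].
$$
Moreover $\det(I-P_U)\le1$, and $\det(I-P_U)\le1-P(\gamma)$ for every cycle $\gamma$ in $U$.
\end{lemma}

\begin{proof}
Averaging $D$ over the other rows gives
$$
\det(I-P_U+\one p_U^T)=\det(I-P_U)+p_U^T\,\mathrm{adj}(I-P_U)\one .
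$$
Let $Q$ be substochastic. By continuity, we may assume that its row sums are less than $1$. The formula $\log\det(I-Q)=-\sum_k\mathrm{tr}\,Q^k/k$ gives $\det(I-Q)\le1$. Keeping only the closed walks that wind around $\gamma$ gives $\det(I-Q)\le1-Q(\gamma)$. The Green function $G=(I-Q)^{-1}$ satisfies $0\le G_{ij}\le G_{jj}$. Also $G_{jj}\det(I-Q)$ is a principal minor of $I-Q$, hence at most $1$. So the entries of $\mathrm{adj}(I-Q)$ lie in $[0,1]$.
\end{proof}

We next collect the properties of $y$ that we need. As in the birthday problem with unequal probabilities \cite{CP}, let $d_k$ be the probability that $k$ independent samples from $p$ are distinct. We also set
$$
\bar h=\sum_ip_ih_i,\qquad w_k=1+k\max_{|U|\le k}p(U).
$$

\begin{lemma}[Estimates on the eigenvector]\label{le:y}
The variable $\rho^\beta/n-L$ converges in distribution to $\Lambda+c_\beta$. For fixed $1<r\le\infty$, $u>0$ and $0<\delta<1$,
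\begin{gather}
\|p\|_r+\bar h+\sum_i\frac{p_i}{y_i}=\OP(L^{-1}),\qquad \frac{n+\|y\|_1}{\rho}=\OP(L^{-1/\beta}),\label{eq:y1}\\
\sup_k\,d_ke^{uk/L}=\OP(1),\qquad w_k\le1+k^{1+\delta}\,\|p\|_{1/(1-\delta)}.\label{eq:y2}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{th:exact} and Lemma \ref{le:landau}. In particular $\rho^\beta\sim nL$ in probability. The $y_i$ are i.i.d.\ with tail index $\beta$, so that $\|(y_i^\beta)_i\|_r=\OP(n)$ and $\|y\|_1=\OP(n^{1/\beta})$. The variables $y_i^{\beta-1}$ are integrable, and so are the $y_i^\beta h_i$ by Lemma \ref{le:entropy}. This proves \eqref{eq:y1}.

Let $q$ be the sum of the $m$ largest $p_i$. Among distinct samples, at most $m$ fall on these indices. Hence
$$
d_k\le\bP(\mathrm{Bin}(k,q)\le m\,|\,y)\le2^me^{-kq/2}.
$$
Now $Lq$ converges in distribution to $\sum_{j\le m}1/\Gamma_j$, where $(\Gamma_j)$ is a unit Poisson process on $(0,\infty)$. This sum diverges almost surely as $m\to\infty$, which proves the first part of \eqref{eq:y2}. The second part is H\"older's inequality.
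\end{proof}

We will use without comment that a non-negative variable is $\OP(x_n)$ as soon as its conditional mean given $y$ is.

\section{Heavy cycles of a non-negative matrix}\label{sec:cycles}

Let $Z$ have i.i.d.\ non-negative entries satisfying \eqref{eq:tail} with an index $\beta\in(0,1)$ in place of $\alpha$, and let $\bar Z=Z/(nL)^{1/\beta}$. For a matrix $B$ and a real $u$, set
$$
\Sigma_u(B)=\sum_{\gamma}|B(\gamma)|\,e^{u|\gamma|/L},
$$
where the sum is over all cycles. Let $\cC_N$ be the set of cycles such that
$$
\bar Z(\gamma)\ge1/N\qquad\text{and}\qquad L/N\le|\gamma|\le NL,
$$
and let $H_N$ be their union.

In a union of cycles, a \emph{node} is a vertex whose in-degree or out-degree is at least $2$. Cutting at the nodes splits the edges into \emph{arcs}. A connected component without nodes is a cycle and counts as one arc. Every cycle of the graph is a union of arcs.

\begin{proposition}[Structure of the heavy cycles]\label{prop:cycles}
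\leavevmode
\begin{enumerate}
\item[(i)] For every $u$, $\Sigma_u(\bar Z)=\OP(1)$. The contribution to this sum of the cycles outside $\cC_N$ is negligible.
\item[(ii)] For fixed $N$, the number of arcs of $H_N$ is $\OP(1)$. Let $(\ell_a)$ be their lengths. For fixed $R$ and $0<b<1$, with probability tending to $1$, every non-zero integer vector $(m_a)$ with $\max_a|m_a|\le R$ satisfies $|\sum_am_a\ell_a|>L^b$.
\item[(iii)] The variable $\rho(Z)^\beta/n-L$ converges in distribution to $\Lambda+c_\beta$. Moreover, $L\log\big(\rho(\bar Z)/\rho(\bar Z_{H_N})\big)$ is negligible.
\end{enumerate}
\end{proposition}

We first treat the stable matrix $S$, and then couple $Z$ with it.

\subsection{Cycles of the stable matrix}

\begin{lemma}[Long, short and light cycles]\label{le:S}
For every $u$, $\Sigma_u(P)=\OP(1)$. The sum $\sum_{|\gamma|\le L/N}P(\gamma)$ is negligible. For fixed $N$,
\begin{equation}\label{eq:light}
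\sum_{|\gamma|\le NL}P(\gamma)\log\frac1{P(\gamma)}=\OP(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a cycle of length $k$ with vertex set $U$. By \eqref{eq:Q},
\begin{equation}\label{eq:Qcycle}
\bQ_y[P(\gamma)]=\prod_{i\in U}p_i,\qquad\bQ_y\Big[P(\gamma)\log\frac1{P(\gamma)}\Big]\le\prod_{i\in U}p_i\sum_{i\in U}h_i .
\end{equation}
We apply Lemma \ref{le:marg} with $\det(I-P_U)\le1-P(\gamma)\le\log(1/P(\gamma))$, and get
$$
\bE[P(\gamma)\,|\,y]\le\prod_{i\in U}p_i\,\Big(\sum_{i\in U}h_i+k\,p(U)\Big).
$$
A cycle with a marked vertex is an ordered $k$-tuple of distinct vertices. So the first term sums to at most $\bar h\,d_{k-1}$. The second sums to the probability that the first repetition among samples from $p$ occurs at step $k+1$. Therefore
$$
\bE\Big[\sum_{|\gamma|=k}P(\gamma)\,\Big|\,y\Big]\le\bar h\,d_{k-1}+d_k-d_{k+1}.
$$
The first claim follows from \eqref{eq:y1}, \eqref{eq:y2} and a summation by parts. The sum of the right-hand side over $k\le L/N$ is at most $\bar hL/N+(L/N)^2\|p\|_2^2$, which gives the second claim.

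For \eqref{eq:light}, we use Lemma \ref{le:marg} with $\det(I-P_U)\le1$, and \eqref{eq:Qcycle}. The cycles of length $k$ contribute to the conditional mean at most
$$
\sum_{i_1,\dots,i_k}p_{i_1}\cdots p_{i_k}h_{i_1}\Big(1+k\sum_{l=1}^kp_{i_l}\Big)\le\bar h\,\big(1+k\|p\|_\infty+k^2\|p\|_2^2\big).
$$
This is $\OP(1/L)$, uniformly in $k\le NL$.
\end{proof}

\begin{lemma}[No relation between the lengths]\label{le:generic}
Fix $m,N,R$ and $0<b<1$. Let $\cH$ be the set of unions of cycles $H$ with the following properties:
\begin{itemize}
\item[-] $H$ has at most $m$ arcs, each of length at most $NL$;
\item[-] its components without nodes have length at least $L/N$;
\item[-] $|\sum_am_a\ell_a|\le L^b$ for some non-zero integer vector with $\max_a|m_a|\le R$.
\end{itemize}
Then $\sum_{H\in\cH}P(H)=\oP(1)$.
\end{lemma}

\begin{proof}
Let $d^-_i$ and $d_i^+$ be the in-degree and out-degree of $i$ in $H$, and let $0<\delta<1-b$. By Lemma \ref{le:marg}, \eqref{eq:Q} and Lemma \ref{le:y}, uniformly in $H$,
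$$
\bE[P(H)\,|\,y]\le\OP(L^\delta)\prod_{i\in H}p_i^{d_i^-}\prod_{i\,:\,d_i^+\ge2}(1\wedge h_i).
$$
Fix the abstract multigraph formed by the nodes and the arcs. There are finitely many choices for it. Suppose that it has $k$ arcs, and fix their lengths. We sum the above products over the labels of the vertices.

A vertex which is not a node gives a factor $\sum_ip_i=1$. A node of in-degree $d\ge2$ gives at most $\|p\|_2^d=\OP(L^{-d})$. A node of in-degree $1$ has out-degree at least $2$, and gives at most $\bar h=\OP(L^{-1})$. A component without nodes of length $\ell$ is counted $\ell$ times, which gives a factor $1/\ell\le N/L$. Every arc either ends at a node or is such a component, so the total is $\OP(L^{-k})$.

The last property of $\cH$ leaves $O(L^{k-1+b})$ choices for the lengths. The conditional mean of our sum is thus $\OP(L^{\delta+b-1})$.
\end{proof}

\subsection{Comparison with the stable matrix}

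The variable $S_{11}$ also satisfies \eqref{eq:tail} with index $\beta$, see \cite{Zol}. So the upper quantile functions of $Z_{11}$ and $S_{11}$ are both $x^{-1/\beta}(1+O(x))$ as $x\downarrow0$. We couple $Z$ and $S$ monotonically, entry by entry. Then $|Z_{ij}-S_{ij}|\le C(1+S_{ij}^{1-\beta})$ for some constant $C$. Distinguishing whether $S_{ij}^\beta$ exceeds $C/\kappa$, we obtain
\begin{equation}\label{eq:coupling}
|Z_{ij}-S_{ij}|\le\kappa S_{ij}+M,\qquad\kappa=L^{-1-\beta},\quad M=C'L^{1/\beta-\beta}.
\end{equation}

\begin{lemma}[Coupling of the cycle weights]\label{le:couple}
For every $u$,
$$
\sum_\gamma|Z(\gamma)-S(\gamma)|\,\rho^{-|\gamma|}e^{u|\gamma|/L}=\oP(1).
$$
\end{lemma}

\begin{proof}
Let $S'=S+M\one\one^T$. By \eqref{eq:coupling}, $|Z(\gamma)-S(\gamma)|\le(1+\kappa)^{|\gamma|}S'(\gamma)-S(\gamma)$. Also $(1+\kappa)^k-1\le\kappa Le^{2k/L}$, and $\kappa L\to0$. In view of Lemma \ref{le:S}, it suffices to prove the claim, for every $u$, with $S'$ in place of $Z$.

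Expand $S'(\gamma)-S(\gamma)$ according to the $m\ge1$ edges on which $M$ is chosen. Removing them leaves $m$ paths, possibly of length zero. So the sum is at most $\sum_{m\ge1}(M\Pi)^m$, where
$$
\Pi=\sum_{\text{paths }\pi}S(\pi)\,\big(e^{u/L}/\rho\big)^{|\pi|+1}.
$$
The paths of length zero contribute $ne^{u/L}/\rho$. For a path $\pi=(i_0,\dots,i_k)$ with $k\ge1$, we have $S(\pi)\rho^{-k}=P(\pi)\,y_{i_0}/y_{i_k}$. Lemma \ref{le:marg} gives $\bE[P(\pi)\,|\,y]\le w_k\,p_{i_1}\cdots p_{i_k}$. Hence, by Lemma \ref{le:y}, for any $0<\delta<1$,
$$
\bE[\Pi\,|\,y]\le\frac{ne^{u/L}}\rho+\frac{\|y\|_1}{\rho}\sum_i\frac{p_i}{y_i}\sum_{k\ge1}e^{u(k+1)/L}w_kd_{k-1}=\OP(L^{\delta-1/\beta}).
$$
Taking $\delta<\beta$, we get $M\Pi=\oP(1)$.
\end{proof}

\subsection{From cycles to eigenvalues}

As in \cite{BZ,BCGZ}, we locate the eigenvalues through the reciprocal characteristic polynomial. We use it on the scale $1/L$:
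\begin{equation}\label{eq:F}
F_B(\zeta)=\det(I-e^{\zeta/L}B)=\sum_\sigma\prod_{\gamma\in\sigma}\big(-B(\gamma)e^{\zeta|\gamma|/L}\big).
\end{equation}
Here $\sigma$ runs over the collections of vertex-disjoint cycles. The function $F_B$ vanishes at $\zeta$ if and only if $e^{-\zeta/L}$ is an eigenvalue of $B$. For $\Re\,\zeta\le u$, the expansion gives
\begin{align}
|F_B(\zeta)-1|&\le e^{\Sigma_u(B)}-1,\label{eq:F1}\\
|F_B(\zeta)-F_{B'}(\zeta)|&\le e^{\Sigma_u(B)+\Sigma_u(B')}\sum_\gamma|B(\gamma)-B'(\gamma)|\,e^{u|\gamma|/L}.\label{eq:F2}
\end{align}

For $K\ge1$, let $\|\cdot\|_{(K)}$ be the supremum norm on the disc $|\zeta|<2K$. Let $\cF(K,C)$ be the set of entire functions with $\|f\|_{(K)}\le C$ and $|f(-K)|\ge1/2$.

\begin{lemma}[Stability of zeros]\label{le:hurwitz}
Given $K$, $C$ and $0<\e\le1$, there is $\delta>0$ with the following property. If $f\in\cF(K,C)$ has a zero $\zeta_0$ with $|\zeta_0|\le K$, then every entire $g$ with $\|g-f\|_{(K)}\le\delta$ has a zero in the disc $|\zeta-\zeta_0|<\e$.
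\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\delta\to0$. By Montel's theorem, along a subsequence, $f$ and $g$ have a common limit in the disc $|\zeta|<2K$, and $\zeta_0$ converges to a zero of this limit. The limit does not vanish at $-K$. This contradicts Hurwitz's theorem.
\end{proof}

Let $B$ be a random matrix such that $\Sigma_u(B)=\OP(1)$ for every $u$, and such that $\sum_{|\gamma|\le L/N}|B(\gamma)|$ is negligible. Then $\Sigma_{-K}(B)$ is negligible as $K\to\infty$. By \eqref{eq:F1}, for $K$ large and then $C$ large, the following holds for large $n$ with probability as close to $1$ as we wish:
\begin{equation}\label{eq:tight}
\Sigma_{2K}(B)\le\log C,\qquad F_B\in\cF(K,C),\qquad F_B\text{ has no zero with }\Re\,\zeta\le-K.
\end{equation}
By Lemmas \ref{le:S} and \ref{le:couple}, this applies to $P$ and $Z/\rho$. It also applies to $\bar Z$, because
\begin{equation}\label{eq:norm}
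\rho=(nL)^{1/\beta}e^{\OP(1/L)}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:cycles}}

\subsubsection*{Statement (i)}
The bound $\Sigma_u(\bar Z)=\OP(1)$ follows from Lemma \ref{le:S}, Lemma \ref{le:couple} and \eqref{eq:norm}. The cycles longer than $N_0L$ contribute at most $e^{-N_0}\Sigma_{u+1}(\bar Z)$. The contribution of those shorter than $L/N_0$ is also negligible as $N_0\to\infty$.

Fix $N_0$. For the remaining cycles, the factors $e^{u|\gamma|/L}$ and $(\rho/(nL)^{1/\beta})^{\pm|\gamma|}$ are uniformly $\OP(1)$. By \eqref{eq:light} and Lemma \ref{le:couple}, those with $P(\gamma)<\eta$ contribute $\OP(1)/\log(1/\eta)+\oP(1)$. By Lemma \ref{le:couple} again, those with $P(\gamma)\ge\eta$ all belong to $\cC_N$, with probability close to $1$ when $N$ is large. This proves (i).

\subsubsection*{Statement (ii)}
Fix $N$. By (i), Lemma \ref{le:couple} and \eqref{eq:norm}, the following event has probability close to $1$ when $K$ is large: $\cC_N$ has at most $K$ elements, and each of them satisfies $P(\gamma)\ge1/K$.

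On this event, $P(H_N)\ge K^{-K}$, and $P_e\ge1/K$ for every edge $e$ of $H_N$. Since $P$ is stochastic, an edge of $H_N$ leaving a vertex of out-degree at least $2$ has $P_e\le1-1/K$. A cycle of $\cC_N$ thus contains at most $K\log K$ such edges. It follows that
$$
\sum_i(d_i^--1)=\sum_i(d_i^+-1)\le K^2\log K .
$$
So there are at most $2K^2\log K$ nodes, and at most $3K^2\log K+K$ arcs. Each arc lies in a cycle of $\cC_N$, and each component without nodes belongs to $\cC_N$. If the lengths satisfy a forbidden relation, then $H_N$ belongs to the set $\cH$ of Lemma \ref{le:generic}. As $P(H_N)\ge K^{-K}$, this has vanishing probability.

\subsubsection*{Statement (iii)}
By \eqref{eq:F2} and Lemma \ref{le:couple}, $\|F_{Z/\rho}-F_P\|_{(K)}=\oP(1)$ for every $K$. We work on the event \eqref{eq:tight} for these two matrices. Since $F_P(0)=0$, Lemma \ref{le:hurwitz} gives $\rho(Z)\ge\rho\,e^{-\e/L}$.

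Suppose that $\rho(Z)>\rho\,e^{\e/L}$. Since $\rho(Z)$ is an eigenvalue of $Z$, the function $F_{Z/\rho}$ has a real zero in $[-K,-\e]$. By Lemma \ref{le:hurwitz}, $F_P$ has a zero with negative real part. This is impossible, because $P$ is stochastic. Thus $\rho(Z)=\rho\,e^{\oP(1/L)}$, and the limit law follows from Lemma \ref{le:y}.

Finally, $F_{\bar Z}$ vanishes at $-L\log\rho(\bar Z)=\OP(1)$. By (i) and \eqref{eq:F2}, $\|F_{\bar Z}-F_{\bar Z_{H_N}}\|_{(K)}$ is negligible. Lemma \ref{le:hurwitz} gives the last claim. \qed

\section{Limit law of the spectral radius}\label{sec:main}

In this section and the next, we set
$$
Y=X/(nL)^{1/\alpha}.
$$
We use Proposition \ref{prop:cycles}(ii) in the following form.

\begin{lemma}[Equidistribution of the phases]\label{le:weyl}
Fix $N,C,\eta>0$ and $0<b<1$. The following holds with probability tending to $1$. Let $I$ be any interval of length at least $L^{-b}/2$. Let $\Psi$ be any $C$-Lipschitz function bounded by $C$ on the torus indexed by the arcs of $H_N$. Then the mean of $\Psi((e^{i\theta\ell_a})_a)$ over $\theta\in I$ is within $\eta$ of the Haar mean of $\Psi$.
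\end{lemma}

\begin{proof}
We may assume that the number of arcs is bounded. Fej\'er means approximate $\Psi$ uniformly by trigonometric polynomials with bounded degree and bounded coefficients. Apply Proposition \ref{prop:cycles}(ii) with an exponent $b'\in(b,1)$. The mean over $I$ of each non-constant character is then at most $4L^{b-b'}$ in modulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:phase}]
We apply Proposition \ref{prop:cycles} to $Z=|X|$, so that $\bar Z=|Y|$. All the events below depend only on $|X|$, and their probabilities can be made arbitrarily close to $1$. It is therefore enough to treat $X'=X$ with arbitrary arguments. We may assume $\e\le1$.

Choose $K$ and $C$ so that \eqref{eq:tight} holds for $|Y|$, and so that its zero $\zeta_0=-L\log\rho(|Y|)$ lies in $[-K,K]$. Let $\delta$ be given by Lemma \ref{le:hurwitz}. Choose $N$ so that the cycles outside $\cC_N$ contribute at most $\delta/(4C^2)$ to $\Sigma_{2K}(|Y|)$. Choose $m$ so that $H_N$ has at most $m$ arcs.

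Let $\eta>0$. We apply Lemma \ref{le:weyl} to a bump function. It shows that every interval of length $L^{-b}/2$ contains a $\theta$ such that, for each arc $a$, the argument of $e^{i\theta\ell_a}Y(a)$ is within $\eta$ of $0$. Each $\gamma\in\cC_N$ is a union of at most $m$ arcs, so
$$
\big|e^{i\theta|\gamma|}Y(\gamma)-|Y(\gamma)|\big|\le m\eta\,|Y(\gamma)|.
$$
By \eqref{eq:F2}, if $\eta$ is small enough,
$$
\|F_{e^{i\theta}Y}-F_{|Y|}\|_{(K)}\le C^2\Big(m\eta\log C+\frac{\delta}{2C^2}\Big)\le\delta .
$$
So $F_{e^{i\theta}Y}$ has a zero $\zeta$ with $|\zeta-\zeta_0|<\e$. The number $e^{-i\theta-\zeta/L}$ is an eigenvalue of $Y$. Its modulus is at least $e^{-\e/L}\rho(|Y|)$, and its argument is within $\e/L$ of $-\theta$. It remains to take $-\theta$ in the middle half of the given interval of angles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Use Theorem \ref{th:phase} with $b=2/3$ and an interval of angles centered at $0$. Since $\cos(L^{-2/3})=1-o(1/L)$, both $\rho(X)$ and the largest real part of an eigenvalue are equal to $\rho(|X|)(1+\oP(1/L))$. We conclude with Proposition \ref{prop:cycles}(iii).
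\end{proof}

\section{Divergence for $\alpha\ge1$}\label{sec:div}

We now prove Theorem \ref{th:div}. The absolute sums $\Sigma_u(Y)$ are no longer available, and we replace them by sums of squares. The matrix $Z=(|X_{ij}|^2)$ satisfies \eqref{eq:tail} with index $\alpha/2<1$, and $\bar Z=(|Y_{ij}|^2)$. From now on, $\cC_N$ and $H_N$ refer to this matrix. Let
$$
V(u)=\sum_{\sigma\ne\emptyset}\ \prod_{\gamma\in\sigma}|Y(\gamma)|^2e^{2u|\gamma|/L},
$$
and let $V_N(u)$ be the contribution of the $\sigma$ which contain a cycle outside $\cC_N$. By Proposition \ref{prop:cycles}(i), $V(u)=\OP(1)$ and $V_N(u)$ is negligible. Also $V(-K)$ is negligible as $K\to\infty$.

Suppose that the entries of $Y$ are multiplied by independent uniform signs, or by independent uniform phases. The terms of \eqref{eq:F} are then orthogonal. Let $G$ be the sum of the terms indexed by a fixed family of non-empty $\sigma$, and let $V_G$ be the corresponding part of $V$. Averaging over the signs or phases, and using Cauchy's formula on the circle $|\zeta|=4K$, we get
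\begin{equation}\label{eq:L2}
\bE|G(\zeta)|^2=V_G(\Re\,\zeta),\qquad\bE\|G\|_{(K)}^2\le4V_G(4K).
\end{equation}

Fix $s>0$. It suffices to prove that $\rho(Y)\ge e^{s/L}$ with probability tending to $1$. We will choose finitely many constants one after the other, independently of $n$. Each choice ensures a bound which holds, for large $n$, outside an event of arbitrarily small probability. We discard these events as we go.

\subsubsection*{Step one: a small subgraph with a large Perron eigenvalue}
For $\alpha<r\le2$, Proposition \ref{prop:cycles} applies to $(|X_{ij}|^r)$, with index $\alpha/r$. The heavy cycles of this matrix at level $N$ belong to $\cC_{N^2}$. Write $B^{\circ r}=(B_{ij}^r)$. By (iii), the variable $(L/r)\log\rho(|Y|^{\circ r})$ converges in distribution to $(\Lambda+c_{\alpha/r})/\alpha$. Moreover $c_{\alpha/r}\to\infty$ as $r\downarrow\alpha$. We may therefore choose $r$, and then $N$ by the second part of (iii), so that $H=H_N$ satisfies
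$$
\rho(|Y|_H^{\circ r})\ge e^{r(s+2)/L}.
$$
Since $r\ge1$, we have $(B^{\circ r})^k\le(B^k)^{\circ r}$ entrywise for every non-negative $B$. Hence $\rho(B^{\circ r})\le\rho(B)^r$. It follows that $f=F_{|Y|_H}$ has a real zero $\zeta_0\le-s-2$.

Choose $m$ so that $H$ has at most $m$ arcs. The expansion of $f$ has at most $2^m$ terms, so $|f(\zeta)-1|^2\le2^mV(\Re\,\zeta)$. We can thus choose $K_0$ and $C_0$ so that $f\in\cF(K_0,C_0)$ and $\zeta_0\ge-K_0$.

\subsubsection*{Step two: independent phases}
Let $\phi Y$ be the matrix obtained by multiplying the entries of $Y$ by independent uniform phases $\phi_e$. We write $\bP_\phi$ and $\bE_\phi$ for the average over these phases.

Let $N'>N$. Each arc of $H_{N'}$ is either contained in $H$ or has no edge in $H$. Let $A$ contain one edge from each arc of $H$. Let $A'$ be the union of $A$ and of one edge from each arc of $H_{N'}$ which is not in $H$. For $z$ in the closed unit polydisc indexed by $A'$, multiply the entry $e\in A'$ of $\phi Y$ by $z_e$, and call $G(z,\zeta)$ the resulting function \eqref{eq:F}. It is affine in each $z_e$.

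Let $z^0$ vanish on $A'\setminus A$. On $A$, let it have modulus one and make the weight of every arc of $H$ positive. Then $G(z^0,\cdot)-f$ only involves collections $\sigma$ which avoid $A'\setminus A$ and are not contained in $H_{N'}$. We group them according to their intersection with $A$. By Cauchy--Schwarz and \eqref{eq:L2},
$$
\bE_\phi\|G(z^0,\cdot)-f\|_{(K_0)}^2\le2^{m+2}V_{N'}(4K_0).
$$
By Lemma \ref{le:hurwitz}, we can choose $N'$ so that, with $\bP_\phi$-probability at least $3/4$, the function $G(z^0,\cdot)$ has a zero $\zeta_1$ with $|\zeta_1-\zeta_0|<1$.

Now choose $m'$ so that $|A'|\le m'$. Grouping the terms according to their intersection with $A'$ gives
$$
\bE_\phi\sup_z|G(z,-K)-1|^2\le2^{m'}V(-K),\qquad\bE_\phi\sup_z\|G(z,\cdot)-1\|_{(K)}^2\le2^{m'+2}V(4K).
$$
We choose $K\ge K_0+1$ and then $C$ so that, with $\bP_\phi$-probability at least $3/4$, $G(z,\cdot)\in\cF(K,C)$ for all $z$.

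Suppose that both events occur. Move $\zeta$ along the segment from $-K$ to $\zeta_1$, and stop at the first point where $G(\cdot,\zeta)$ has a zero $z$ in the closed polydisc. This point is not $-K$. Suppose that $|z_e|<1$ for some $e$. The coefficient of $z_e$ must then vanish, for otherwise the zero would persist at slightly earlier points of the segment. So $z_e$ can be moved to the unit circle. Repeating this, we find a zero with $|z_e|=1$ for all $e\in A'$.

Let $\cG$ be the set of functions in $\cF(K,C)$ having a zero with $|\zeta|\le K$ and $\Re\,\zeta\le-s-1$. We have shown that, with $\bP_\phi$-probability at least $1/2$, there is a point $z$ of the torus such that $G(z,\cdot)\in\cG$. Distances will refer to $\|\cdot\|_{(K)}$. By Lemma \ref{le:hurwitz}, there is $\delta>0$ such that every entire function at distance at most $\delta$ from $\cG$ has a zero with $\Re\,\zeta<-s$.

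On our event, $G$ is $C$-Lipschitz in each $z_e$. So the set of $z$ in the torus with $\dist(G(z,\cdot),\cG)\le\delta/4$ has Haar measure at least $2c$, where $c>0$ depends only on $\delta$, $C$ and $m'$. The law of $\phi$ is invariant under multiplication by $z$. By Fubini's theorem,
\begin{equation}\label{eq:pos}
\bP_\phi\big(\dist(F_{\phi Y},\cG)\le\delta/4\big)\ge c .
\end{equation}

\subsubsection*{Step three: a single rotation replaces the phases}
Let $Y''=Y_{H_{N''}}$. Let $\bP_\theta$ refer to a uniform angle $\theta$. We claim that, for $N''$ large enough,
\begin{equation}\label{eq:rem}
\bP_\phi\Big(\|F_{\phi Y}-F_{\phi Y''}\|_{(K)}>\frac\delta4\Big)\le\frac c4,\qquad
\bP_\theta\Big(\|F_{e^{i\theta}Y}-F_{e^{i\theta}Y''}\|_{(K)}>\frac\delta4\Big)\le\frac c4 .
\end{equation}
The first bound follows from \eqref{eq:L2}, since $V_{N''}(4K)$ is negligible. For the second, we use the symmetry of the entries. Multiplying them by independent signs changes neither the law of $Y$ nor the graph $H_{N''}$. We apply \eqref{eq:L2} to these signs for each $\theta$, integrate over $\theta$, and use Markov's inequality.

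By \eqref{eq:pos} and \eqref{eq:rem}, $\dist(F_{\phi Y''},\cG)\le\delta/2$ with $\bP_\phi$-probability at least $3c/4$. The function $F_{\phi Y''}$ depends on $\phi$ only through its products along the arcs of $H_{N''}$. These products are independent and uniform. The dependence is Lipschitz, with a constant controlled by the number of arcs and by $V(2K)$. We apply Lemma \ref{le:weyl} to a Lipschitz cutoff of the distance to $\cG$, and obtain
$$
\bP_\theta\big(\dist(F_{e^{i\theta}Y''},\cG)\le3\delta/4\big)\ge c/2 .
$$
With the second bound in \eqref{eq:rem}, this yields a $\theta$ such that $\dist(F_{e^{i\theta}Y},\cG)\le\delta$. So $F_{e^{i\theta}Y}$ has a zero with $\Re\,\zeta<-s$, and $\rho(Y)>e^{s/L}$. Theorem \ref{th:div} is proved. \qed

\begin{remark}
The divergence is a second order effect. Let $b_k$ be the coefficient of $w^k$ in $\det(I-wY)$. Averaged over the signs, $\sum_{k\ge1}|b_k|^2e^{-2\e k}$ equals $V(-\e L)=\oP(1)$. By Cauchy--Schwarz, with probability tending to $1$, the determinant has no zero in $|w|\le e^{-2\e}$. Thus $\Delta_n=\oP(\log n)$.
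\end{remark}

\appendix

\section{Two computations on stable laws}

Let $\xi$ have the law of $S_{11}$. We use the following classical facts \cite{Zol}: $\bP(\xi>t)=t^{-\beta}+O(t^{-2\beta})$, and for $z<1$,
\begin{equation}\label{eq:mellin}
\bE\,\xi^{\beta z}=\Gamma(1-\beta)^z\,\frac{\Gamma(1-z)}{\Gamma(1-\beta z)} .
\end{equation}

\begin{lemma}[Sums of powers]\label{le:landau}
If the $\xi_i$ are independent copies of $\xi$, then $n^{-1}\sum_{i\le n}\xi_i^\beta-\log n$ converges in distribution to $\Lambda+c_\beta$.
\end{lemma}

\begin{proof}
The variable $W=\xi^\beta$ satisfies $\bP(W>x)=1/x+O(x^{-2})$. So $\bE[W\wedge x]-\log x$ has a limit $m$ as $x\to\infty$. Integrating the tail, we find, as $\e\downarrow0$ and $s\downarrow0$,
$$
\bE\,W^{1-\e}=\e^{-1}+m-1+o(1),\qquad1-\bE e^{-sW}=s\,\big(m-\gamma_{\rm E}-\log s+o(1)\big).
$$
Comparing the first expansion with \eqref{eq:mellin} gives $m-\gamma_{\rm E}=c_\beta$. By the second, the Laplace transform of the centered sum converges to $s^se^{-sc_\beta}$ for every $s>0$.
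\end{proof}

\begin{lemma}[Entropy of the jumps]\label{le:entropy}
The function $h$ of Section \ref{sec:exact} satisfies $\bE[\xi^\beta h(\xi)]<\infty$.
\end{lemma}

\begin{proof}
The jumps of the subordinator on $[0,1]$ form a Poisson process of intensity $\beta x^{-\beta-1}dx$, and their sum has the law of $\xi$. We use Mecke's formula and then substitute $u=x/(\xi+x)$:
$$
\bE[\xi^\beta h(\xi)]=\bE\int_0^\infty(\xi+x)^\beta\,\frac{x}{\xi+x}\log\Big(\frac{\xi+x}{x}\Big)\frac{\beta\,dx}{x^{1+\beta}}=\beta\int_0^1\frac{\log(1/u)}{u^\beta(1-u)}\,du .
$$
The last integral is finite because $\beta<1$.
\end{proof}

\end{document}
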